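\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\core}{\mathfrak{c}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\begin{document}

\title[Cores and smoothing of plurisubharmonic functions]{Cores of strictly pseudoconvex domains and smoothing of plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $C^k$ core $\core^k(\Omega)$ of a domain $\Omega\subseteq\C^n$ is the set of points near which no plurisubharmonic function on $\Omega$ that is of class $C^k$ and bounded above can be strictly plurisubharmonic. We prove that for every $n\geq 2$ and every $k\geq 0$ there is a strictly pseudoconvex domain $\Omega\subset\C^n$ with smooth boundary such that $\core^k(\Omega)\neq\core^{k+1}(\Omega)$. For $n\geq 3$ a single domain serves for all $k$. This settles, for all orders of differentiability, a question of Harz, Shcherbina and Tomassini. The answer was known for $k=0$, on a domain which is not strictly pseudoconvex. We also answer a second question of these authors by showing that the core can disconnect a strictly pseudoconvex domain. As a further consequence we obtain plurisubharmonic functions of class $C^k$ on $\C^n$ which are not uniform limits of plurisubharmonic functions of class $C^{k+1}$.
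\end{abstract}

\maketitle

\section{Introduction and main results}

Plurisubharmonic (psh) functions are often produced by taking suprema and limits, so they are seldom smooth, while many of their applications involve the Levi form. One would therefore like to know when such a function can be replaced with a smoother one without losing its other properties, for instance an upper bound.

For a continuous {\em strictly} psh function there is no difficulty, since by Richberg's theorem \cite{Richberg} it is a uniform limit of smooth strictly psh functions. (Smooth will always mean $C^\infty$, and $v$ is called strictly psh near a point if $v-\varepsilon|x|^2$ is psh near that point for some $\varepsilon>0$.) This also takes care of any continuous psh function $v$ on a bounded domain of $\C^n$, because there $v+\varepsilon|x|^2$ is uniformly close to $v$.

On an unbounded domain the argument breaks down. If the domain is pseudoconvex, $v$ is still a decreasing limit of smooth psh functions \cite{FN}, but these need not be bounded above when $v$ is. Nor can one always find a bounded substitute for $|x|^2$. For example, the set
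$$
\{(z,w)\in\C^2 \, : \, \log|w|+|z|^2+|w|^2<t\}
$$
has smooth strictly pseudoconvex boundary for almost every $t$, but it contains the line $\{w=0\}$, on which all psh functions that are bounded above are constant. Harz, Shcherbina and Tomassini \cite{HST}, \cite{HST1} introduced the following sets to measure this obstruction.

\begin{definition}
Let $\Omega\subseteq\C^n$ be a domain and $k\in\{0,1,\dots,\infty\}$. The core $\core^k(\Omega)$ is the set of all $x\in\Omega$ such that no psh function $v\in C^k(\Omega)$ which is bounded above is strictly psh near $x$.
\end{definition}

These sets are closed in $\Omega$, and
\begin{equation}\label{chain}
\core^0(\Omega)\subseteq\core^1(\Omega)\subseteq\core^2(\Omega)\subseteq\dots\subseteq\core^\infty(\Omega).
\end{equation}
Both ends of the chain have a geometrical meaning. A strictly pseudoconvex domain with smooth boundary has a global smooth psh defining function which is strictly psh precisely off $\core^\infty(\Omega)$, see \cite{HST}. Poletsky and Shcherbina \cite{PS} proved that $\core^0(\Omega)$ is empty if and only if the bounded continuous psh functions separate the points of $\Omega$.

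In \cite[Question 6]{HST} it is asked whether the cores of a domain in $\C^n$ are independent of the smoothness class. The closest work to ours is that of Harz \cite{Harz}, who found, for each $n\geq 2$, a pseudoconvex domain with $\core^0(\Omega)\neq\core^1(\Omega)$. (He also separated $\core^0$ from the cores defined by discontinuous functions.) That domain is not strictly pseudoconvex, and the remaining inclusions in \eqref{chain} were left undecided. Our main result is that each of them can be strict, even for the domains for which the core was originally introduced.

\begin{theorem}\label{each k}
For every $n\geq 2$ and every integer $k\geq 0$ there is a strictly pseudoconvex domain $\Omega\subset\C^n$ with smooth boundary such that
$$
\core^0(\Omega)=\dots=\core^k(\Omega)\subsetneq\core^{k+1}(\Omega).
$$
\end{theorem}

With one more dimension all the jumps can be made to occur together.

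\begin{theorem}\label{all k}
For every $n\geq 3$ there is a strictly pseudoconvex domain $\Omega\subset\C^n$ with smooth boundary such that $\core^k(\Omega)\neq\core^{k+1}(\Omega)$ for all integers $k\geq 0$.
\end{theorem}

We do not know whether Theorem \ref{all k} holds for $n=2$. Our construction also gives a negative answer to \cite[Question 10]{HST}, which asks whether the complement of the core in a strictly pseudoconvex domain must be connected.

\begin{theorem}\label{disconnected}
For every $n\geq 2$ there is a strictly pseudoconvex domain $\Omega\subset\C^n$ with smooth boundary such that $\Omega\setminus\core^\infty(\Omega)$ is disconnected.
\end{theorem}

In particular this core is not pluripolar. Strictly pseudoconvex domains with non-pluripolar core were constructed earlier by S{\l}odkowski \cite{Slodkowski}.

The three theorems will be deduced from the following one.

\begin{theorem}\label{function}
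Let $n\geq 2$ and $k\in\{0,1,\dots,\infty\}$. There exist a psh function $\varphi\in C^k(\C^n)$, with nonempty zero set $Z$, and an open ball $B$ about the origin on which $\varphi<0$, such that:
\begin{enumerate}
\item $\varphi$ is smooth and strictly psh on $\C^n\setminus Z$.
\item $Z$ contains irreducible algebraic hypersurfaces $\Gamma_1,\Gamma_2,\dots$ such that $\dist(x,\Gamma_m)\to 0$ for every $x\in Z$.
\item If $v$ is continuous, psh and bounded above on a neighbourhood of $\{\varphi\leq 0\}$, then $v$ is equal to a constant on $Z$, and does not exceed this constant on $B$.
\item If, in addition, $k<\infty$ and $v$ is of class $C^{k+1}$, then $v$ is constant on $B$.
\end{enumerate}
\end{theorem}

It follows that no finite amount of differentiability can replace strictness in Richberg's theorem, even on $\C^n$.

\begin{corollary}\label{no Richberg}
For every $n\geq 2$ and every integer $k\geq 0$ there is a psh function of class $C^k$ on $\C^n$ which cannot be approximated, uniformly on $\C^n$, by psh functions of class $C^{k+1}$.
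\end{corollary}

Let us describe the proof of Theorem \ref{function}. Its last step is the one used in \cite{Harz}: a subharmonic function which is constant on the boundary of a bounded plane domain, and whose gradient vanishes there, is constant by Hopf's lemma. Harz obtains these boundary conditions from parallel hyperplanes which approach the boundary from outside and are joined by a transversal line. This makes the gradient of every $C^1$ competitor vanish. For $k\geq 1$, however, the function $\varphi$ must itself escape Hopf's lemma. We will therefore place connected algebraic hypersurfaces {\em inside} its zero set, and make that set oscillate so that the obstruction appears only at order $k+1$. This is done in Section 3, on compact sets. To obtain strictly pseudoconvex domains we must also extend each of the approximating functions to all of $\C^n$, keeping it equal to zero on the hypersurfaces already chosen. This is the subject of Section 2.

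\section{A global extension technique}

Throughout the paper $n\geq 2$, $|\cdot|$ is the Euclidean norm, $\|\cdot\|_\infty$ is the maximum norm, and $K_r=\{x\in\C^n : \|x\|_\infty\leq r\}$. For a function defined near a compact set $E$, its norm in $C^\ell(E)$ is the maximum over $E$ of the norms of its derivatives of order at most $\ell$.

We will use the smooth maximum in the form given in \cite[Lemma 1]{Azagra}; see also \cite[Chapter I, \S 5]{Demailly}. Fix a smooth, even, convex function $\theta$ on $\R$ with $\theta(t)=|t|$ for $|t|\geq 1$, and for $\delta>0$ put
$$
M_\delta(s,t)=\frac12\left(s+t+\delta\,\theta\Big(\frac{s-t}{\delta}\Big)\right), \qquad M_\delta(-\infty,t)=t.
$$
This function is convex and nondecreasing in each variable, so it preserves plurisubharmonicity. It lies between $\max\{s,t\}$ and $\max\{s,t\}+\delta$, and equals $\max\{s,t\}$ if $|s-t|\geq\delta$. In particular, for $N>0$ the function $(w,t)\mapsto M_\delta(N^{-1}\log|w|,t)$ is smooth on $\C\times\R$.

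\begin{definition}[Admissible pairs]
Let $f$ be a nonconstant entire function and $\varphi$ a smooth psh function on $\C^n$. We say that $(f,\varphi)$ is admissible on a set $K\subseteq\C^n$ if, for some $N>0$, the function $u=N^{-1}\log|f|$ satisfies:
\begin{enumerate}
\item[(A1)] $\varphi\geq u$ on $K$;
\item[(A2)] $\varphi<0$ on $K\cap\{u<0\}$;
\item[(A3)] $\varphi=u$ on a neighbourhood of $K\cap\{u=0\}$.
\end{enumerate}
\end{definition}

Thus $\varphi$ and $u$ have the same sign at each point of $K$, and $K\cap\{\varphi=0\}=K\cap\{|f|=1\}$. If $K$ is compact then, for all sufficiently small $c>0$,
\begin{equation}\label{band}
x\in K, \ \min\{|\varphi(x)|,|u(x)|\}\leq 2c \ \implies \ \varphi=u \textrm{ near } x.
\end{equation}

\begin{proposition}[Extending admissible pairs]\label{extension}
Let $0<r_0<r$, and let $(f,\varphi)$ be admissible on $K_r$. Let $E\subseteq K_{r_0}\setminus\{\varphi=0\}$ be compact, $\ell\in\N$ and $\varepsilon>0$. Then there is $\gamma>0$ with the following property. For every polynomial $P$ with $|P-f|<\gamma$ on $K_r$ there is a pair $(F,\Phi)$, admissible on $\C^n$, such that
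\begin{enumerate}
\item $F=1$ on the whole algebraic set $\{P=1\}$;
\item $\|\Phi-\varphi\|_{C^\ell(K_{r_0})}<\varepsilon$;
\item $\Phi$ is strictly psh near $E$.
\end{enumerate}
\end{proposition}

The function $\Phi$ has to be negative on the unbounded set $\{|F|<1\}$, so we need entire functions which are bounded there. They will come from a Fatou--Bieberbach domain. The domain used below is of a familiar kind; compare \cite{BP}, \cite{Globevnik}.

\begin{lemma}\label{FB}
For every $R\geq 1$ there is $\Lambda\geq 2$ with the following property. If $P:\C^n\to\C$ and $h:\C^n\to\C^n$ are polynomial maps such that $|P|\leq R$ and $\|(P-1)h\|_\infty\leq R$ on $K_r$, then $(P,(P-1)h)$ can be approximated, uniformly on $K_r$, by entire maps $(F,g):\C^n\to\C\times\C^n$ which satisfy
$$
F=1 \textrm{ on } \{P=1\}, \qquad \|g\|_\infty<\max\{|F|,\Lambda\} \textrm{ on } \C^n.
$$
\end{lemma}
\begin{proof}
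Consider the polynomial automorphism of $\C\times\C^n$ given by
$$
H(s,t)=\tfrac12\left(t_n,\ s+t_1^2,\ t_1+t_2^2,\ \dots,\ t_{n-1}+t_n^2\right).
$$
It fixes the origin, and the eigenvalues of $H'(0)$ have modulus $1/2$. The basin of an attracting fixed point of an automorphism of $\C^{n+1}$ is biholomorphic to $\C^{n+1}$ \cite[Appendix]{RR}. If $\|t\|_\infty\geq\max\{|s|,5\}$ and $(s',t')=H(s,t)$, then
$$
\|t'\|_\infty\geq\tfrac12\left(\|t\|_\infty^2-\|t\|_\infty\right)\geq 2\|t\|_\infty\geq\max\{|s'|,5\},
$$
so the orbit of $(s,t)$ tends to infinity. Hence the basin of the origin is contained in $\{\|t\|_\infty<\max\{|s|,5\}\}$. By dilating it we get a domain $\Psi$, biholomorphic to $\C^{n+1}$, which contains the closed polydisc of radius $R$ and is contained in $\{\|t\|_\infty<\max\{|s|,\Lambda\}\}$ for some $\Lambda\geq 2$.

Put $e=(1,0)\in\Psi$, and let $\kappa:\Psi\to\C^{n+1}$ be biholomorphic with $\kappa(e)=0$. The map $\Theta=(P,(P-1)h)=e+(P-1)(1,h)$ sends $K_r$ into the above polydisc, which is convex. Therefore, near $K_r$,
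$$
\kappa\circ\Theta=(P-1)Y, \quad \textrm{where } Y=\int_0^1\kappa'\big(e+\tau(\Theta-e)\big)(1,h)\,d\tau .
$$
The map $Y$ is holomorphic near $K_r$, so its Taylor polynomials $Y_j$ converge to it uniformly on $K_r$. The maps $(F,g)=\kappa^{-1}\big((P-1)Y_j\big)$ are as required.
\end{proof}

\medskip

\begin{center}
{\bf Proof of Proposition \ref{extension}.}
\end{center}

Write $K=K_r$, and let $N$ and $u$ be as in the definition of admissibility. We first perturb $\varphi$ by a small function of itself, in order to open a gap in which a smooth maximum can be taken. A similar device is used for convex functions in \cite[Section 6]{Azagra}.

Choose $c>0$ such that \eqref{band} holds and $|\varphi|>2c$ on $E$, and choose $\sigma>0$ with $\sigma|x|^2\leq c^2/2$ on $K$. For $\eta>0$ so small that $1+2\eta\varphi>0$ on $K$, define
$$
q=\varphi^2-c^2+\sigma|x|^2, \qquad \psi=\varphi+\eta q, \qquad \delta=\frac{\eta c^2}{20}.
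$$
The function $t\mapsto t+\eta t^2$ is convex, and it is increasing where $1+2\eta t>0$. Hence $\psi$ is strictly psh near $K$, and
\begin{equation}\label{gap}
\psi\leq-10\delta \ \textrm{ on } K\cap\{|f|\leq 1\}.
\end{equation}
On $K\cap\{|\varphi|>2c\}$ we have $q>3c^2$, and so $\psi>u+\delta$. It follows that
$$
M_\delta(u,\psi)=\varphi+\eta M_{c^2/20}(0,q) \ \textrm{ near } K.
$$
Indeed, near a point of $K$ where $|\varphi|>2c$ both sides are equal to $\psi$. Near any other point of $K$ we have $\varphi=u$, and the identity follows from the definition of $M_\delta$. Thus we may fix $\eta$ so that $\|M_\delta(u,\psi)-\varphi\|_{C^\ell(K_{r_0})}<\varepsilon/2$.

By the Cauchy estimates, \eqref{gap} and compactness, there is $\gamma\in(0,1/4)$ such that $N^{-1}\log(1-2\gamma)>-\delta$, and such that every entire function $F$ with $|F-f|<2\gamma$ on $K$ is nonconstant and satisfies, with $\widetilde u=N^{-1}\log|F|$,
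\begin{equation}\label{close}
\|M_\delta(\widetilde u,\psi)-\varphi\|_{C^\ell(K_{r_0})}<\varepsilon, \qquad \psi>\widetilde u+\delta \ \textrm{ on } E,
\end{equation}
as well as $\psi<-9\delta$ on $K\cap\{|F|\leq 1+3\gamma\}$. Take a smooth subharmonic function $\beta\geq 0$ on $\C$ such that $\beta(s)=0$ for $|s|\leq 1+2\gamma$ and $\beta(s)>\max_K\psi+9\delta$ for $|s|\geq 1+3\gamma$. Then every such $F$ satisfies
\begin{equation}\label{beta}
\psi<\beta(F)-9\delta \ \textrm{ on } K.
\end{equation}
Put $R=\max_K|f|+2$ and $\tau=r_0/r$, let $\Lambda$ be given by Lemma \ref{FB}, and fix $T>0$ so large that
\begin{equation}\label{T}
\max_{|s|\leq R}\beta(s)+T\log\tau<\min_K\psi.
\end{equation}

Now let $P$ be a polynomial with $|P-f|<\gamma$ on $K$.

\begin{claim}\label{rho}
There are an entire function $F$, with $|F-P|<\gamma$ on $K$ and $F=1$ on $\{P=1\}$, and a smooth psh function $\rho$ on $\C^n$, such that
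\begin{enumerate}
\item $\rho<-4\delta$ on $\{x\in\C^n : |F(x)|\leq 1+2\gamma\}$;
\item $\rho>\psi+\delta$ on $\partial K\cap\{|P-1|\geq\gamma\}$;
\item $\rho<\psi-\delta$ on $K_{r_0}$.
\end{enumerate}
\end{claim}
\begin{proof}
For $d\in\N$ let $h(x)=\big((x_1/r)^d,\dots,(x_n/r)^d\big)$. Then $\|h\|_\infty\leq 1$ on $K$, with equality on $\partial K$, and $\|h\|_\infty\leq\tau^d$ on $K_{r_0}$. Take $(F,g)$ as in Lemma \ref{FB}, with
$$
|F-P|<\gamma, \qquad \|g-(P-1)h\|_\infty<\min\{\gamma/2,\tau^d\} \quad \textrm{on } K,
$$
and consider the smooth psh functions
$$
\mu=\frac{T}{2d}\log\left(|g|^2+\tau^{2d}\right), \qquad \rho=\beta(F)-5\delta+\mu.
$$
On the sets appearing in (i), (ii) and (iii) we have, respectively,
\begin{gather*}
\mu\leq\frac{T}{2d}\log(n\Lambda^2+1), \qquad \mu\geq\frac{T}{d}\log\frac{\gamma}{2},\\
\mu\leq T\log\tau+\frac{T}{2d}\log\left(n(R+1)^2+1\right).
\end{gather*}
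The numbers $T,\Lambda,\gamma,R$ do not depend on $d$. So, if $d$ is large enough, these inequalities give $\mu<\delta$, $\mu>-\delta$ and $\mu<T\log\tau+\delta$. Now (i) follows from the choice of $\beta$, (ii) from \eqref{beta}, and (iii) from \eqref{T}.
\end{proof}

With this $F$, and with $\widetilde u=N^{-1}\log|F|$, we define
$$
\Phi=\begin{cases}
M_\delta\big(\widetilde u,M_\delta(\psi,\rho)\big) & \textrm{on } K,\\
M_\delta(\widetilde u,\rho) & \textrm{on } \C^n\setminus K.
\end{cases}
$$
Let us check that the two expressions agree near each $x\in\partial K$. If $|P(x)-1|\geq\gamma$, then $M_\delta(\psi,\rho)=\rho$ near $x$ by Claim \ref{rho}(ii). If $|P(x)-1|<\gamma$, then $|F(x)-1|<2\gamma$, so $\widetilde u(x)>-\delta$, while $\rho(x)<-4\delta$ and $\psi(x)<-9\delta$. In this case both expressions are equal to $\widetilde u$ near $x$. Hence $\Phi$ is smooth and psh on $\C^n$.

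Clearly $\Phi\geq\widetilde u$. By Claim \ref{rho}(i) and \eqref{beta}, near any point where $\widetilde u\leq 0$ we have $\Phi=M_\delta(\widetilde u,w)$ for a smooth function $w<-3\delta$. There $\Phi=\widetilde u$ wherever $\widetilde u\geq-2\delta$, and $\Phi<-\delta$ wherever $\widetilde u<-2\delta$. This gives (A2) and (A3), so $(F,\Phi)$ is admissible on $\C^n$. Finally, $\Phi=M_\delta(\widetilde u,\psi)$ near $K_{r_0}$ by Claim \ref{rho}(iii). Thus \eqref{close} yields the required estimate, and shows that near $E$ the function $\Phi$ coincides with the strictly psh function $\psi$. \hfill $\Box$

\section{Roughening the zero set}

In this section we fix an integer $k\geq 0$. The letter $L$ will run through the squares of the even positive integers. We attach to it three parameters:
$$
\begin{array}{llll}
A=L, & b=L, & T=1+L\log(L+1) & \quad\textrm{if } k=0,\\[2pt]
A=L^{k-1/2}, & b=1/2, & T=3 & \quad\textrm{if } k\geq 1.
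\end{array}
$$
In both cases $A$ is an even integer. For $w\in\C$ put
$$
\Pi(w)=w^{A-1}\,\frac{w+b}{1+b}, \qquad \lambda(w)=M_1\left(\log\Big|\frac{w+b}{1+b}\Big|,\,-T\right).
$$
The function $\lambda$ is smooth and subharmonic. It equals $\log|(w+b)/(1+b)|$ off the disc $D=\{|w+b|\leq(1+b)e^{1-T}\}$, and $\lambda\leq 1-T$ on $D$. This disc is contained in $\{L-1\leq|w|\leq L+1\}$ if $k=0$, and in $\{1/4\leq|w|\leq 3/4\}$ if $k\geq 1$. Consequently
\begin{equation}\label{well}
(A-1)\log|w|+\lambda(w)<0 \quad \textrm{for } w\in D.
\end{equation}

We will also need a number $a=a(L)>0$ such that
\begin{equation}\label{a}
\Pi(1)=\Pi(-e^a)=1, \qquad \lim_{L\to\infty}\frac aL=0, \qquad \lim_{L\to\infty}aL^k=\infty.
\end{equation}
To find it, note that $\Pi(-t)=t^{A-1}(t-b)/(1+b)$. If $k=0$ this takes the value $1$ at some $t=e^a\in(L,L+1)$. If $k\geq 1$ the equation is $t^{A-1}(2t-1)=3$, and it has a solution $t=e^a>1$. Since $1<2t-1\leq t^2$, we get $(A-1)a\leq\log 3\leq(A+1)a$. In either case \eqref{a} follows.

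\begin{lemma}\label{rough}
Let $(f,\varphi)$ be admissible on $K=K_r$, with constant $N$, and define
$$
f_L=\Pi(f^L), \qquad \varphi_L=\Big(1-\frac1A\Big)\varphi+\frac{\lambda(f^L)}{NLA}.
$$
As $L\to\infty$ we have $\varphi_L\to\varphi$ in $C^k(K)$, and also in $C^\ell(E)$ for every $\ell$ and every compact set $E\subseteq K\setminus\{\varphi=0\}$. For large $L$ the pair $(f_L,\varphi_L)$ is admissible on $K$.
\end{lemma}
\begin{proof}
The function $\varphi_L$ is smooth and psh. Since $A\to\infty$, for the convergence we only have to estimate its second term. From $-T\leq\lambda(w)\leq\log^+|w|+1$ and $T/(LA)\to 0$ we see that this term tends to $0$ uniformly on $K$.

Suppose that $k\geq 1$. Then $\lambda$ does not depend on $L$, and each derivative of positive order of $\zeta\mapsto\lambda(e^\zeta)$ is bounded on $\C$. On $K\cap\{|f|\geq 1/2\}$ we can write $f^L=e^{L\log f}$ locally, so the derivatives of order $j\geq 1$ of $\lambda(f^L)$ are $O(L^j)$ there. On $K\cap\{|f|\leq 1/2\}$ they are bounded, because $f^L\to 0$ with all its derivatives. Hence, for $1\leq j\leq k$, the derivatives of order $j$ of the second term are $O(L^{k-1}/A)=O(L^{-1/2})$ on $K$.

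Now let $k\geq 0$ be arbitrary. The set $E$ is the union of the compact sets $E\cap\{|f|<1\}$ and $E\cap\{|f|>1\}$. For large $L$, near these sets $\lambda(f^L)$ differs by a constant from
$$
\log|1+f^L/b| \qquad\textrm{and}\qquad L\log|f|+\log|1+bf^{-L}|,
$$
respectively. Here $f^L/b$ and $bf^{-L}$ tend to $0$ with all their derivatives, and the convergence in $C^\ell(E)$ follows.

We check admissibility with the constant $NLA$, that is, with
$$
u_L=\frac{\log|f_L|}{NLA}=\Big(1-\frac1A\Big)u+\frac{1}{NLA}\log\Big|\frac{f^L+b}{1+b}\Big|.
$$
Condition (A1) is clear. To get (A2) and (A3) it is enough to show that at each $x\in K$ one of the following holds: $\varphi_L(x)<0$, or $u_L(x)>0$, or $\varphi_L=u_L$ near $x$. Let $c$ be as in \eqref{band}, and let $L$ be so large that $|\varphi_L-\varphi|<c$ on $K$ and $e^{2cNL}>2b+1$. If $\varphi(x)<-2c$ then $\varphi_L(x)<0$. If $\varphi(x)>2c$ then $u(x)>2c$ by \eqref{band}, so $|f(x)^L|>2b+1$ and $u_L(x)>0$. In the remaining case $\varphi=u$ near $x$. Then $\varphi_L=u_L$ near $x$ if $f(x)^L\notin D$, and $\varphi_L(x)<0$ by \eqref{well} if $f(x)^L\in D$.
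\end{proof}

By \eqref{a}, the set $\{f_L=1\}$ contains zigzags with steps of order $1/L$ and heights of order $a/L$. We next see that a $C^{k+1}$ function which is constant on such a zigzag has a small gradient. Write $\Delta_r=\{z\in\C : |z|\leq r\}$. For a real function $h\in C^{k+1}(\Delta_3)$ we denote by $\|h\|$ its norm in this space, by $\omega_h$ the modulus of continuity of $\nabla h$ on $\Delta_3$, and by $\osc_X h$ the oscillation of $h$ on a set $X$.

\begin{lemma}\label{zigzag}
Let $f$ be an entire function of one variable with $|f(z_*)|=1$ and $f'(z_*)\neq 0$. Let $V\subset\Delta_3$ be an open disc with centre $z_*$ and radius at most $\varepsilon$. For every sufficiently large $L$ there are a finite set $X\subset V$, on which $f^L$ takes only the values $1$ and $-e^a$, and a constant $C$, such that
$$
|\nabla h(z_*)|\leq\frac{\varepsilon}{2}\|h\|+2\omega_h(\varepsilon)+C\osc_X h \quad \textrm{for all } h\in C^{k+1}(\Delta_3).
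$$
\end{lemma}
\begin{proof}
Write $f(z_*)=e^{iy_*}$. There is a holomorphic function $\xi$, defined near $iy_*$ and with values in $V$, such that $\xi(iy_*)=z_*$ and $f(\xi(\zeta))=e^\zeta$. Put $\nu=\xi'(iy_*)\neq 0$. Take $y_0\in(2\pi/L)\mathbb{Z}$ with $|y_0-y_*|\leq\pi/L$, and for $0\leq j\leq k+2$ define
$$
y_j=y_0+\frac{j\pi}{L}, \qquad z_j^0=\xi(iy_j), \qquad
z_j=\begin{cases} z_j^0 & \textrm{if $j$ is even},\\ \xi(iy_j+a/L) & \textrm{if $j$ is odd}.\end{cases}
$$
For large $L$ these points are well defined, and $f(z_j)^L$ is $1$ or $-e^a$ according as $j$ is even or odd. Let $X=\{z_0,\dots,z_{k+2}\}$.

In what follows the symbols $o$ and $O$ refer to $L\to\infty$ and are independent of $h$. We have
$$
z_2-z_0=\frac{2\pi}{L}\big(i\nu+o(1)\big), \qquad z_j-z_j^0=\frac aL\big(\nu+o(1)\big) \ \textrm{ for odd } j.
$$
Let $dh$ denote the real differential of $h$ at $z_*$. For $z,z'\in V$,
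\begin{equation}\label{mean value}
|h(z')-h(z)-dh(z'-z)|\leq\omega_h(\varepsilon)|z'-z|.
\end{equation}
Applying this to $z_0$ and $z_2$, and noting that $\omega_h\leq 2\|h\|$, we obtain
\begin{equation}\label{tangential}
|dh(i\nu)|\leq|\nu|\,\omega_h(\varepsilon)+o(1)\|h\|+\frac{L}{2\pi}\osc_X h.
\end{equation}
For the other direction we use finite differences of order $k+1$. The function $y\mapsto h(\xi(iy))$ has $C^{k+1}$ norm $O(1)\|h\|$ near $y_*$, so
$$
\Big|\sum_{j=0}^{k+1}(-1)^j\binom{k+1}{j}h(z_j^0)\Big|\leq O(L^{-k-1})\|h\|.
$$
The same sum with $z_j$ in place of $z_j^0$ has modulus at most $2^k\osc_X h$. When we subtract the two sums the even terms cancel, and we get
$$
\Big|\sum_{j \textrm{ odd}}\binom{k+1}{j}\big(h(z_j)-h(z_j^0)\big)\Big|\leq 2^k\osc_X h+O(L^{-k-1})\|h\|.
$$
The coefficients on the left add up to $2^k$. Using \eqref{mean value} and dividing by $2^ka/L$, we arrive at
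\begin{equation}\label{normal}
|dh(\nu)|\leq|\nu|\,\omega_h(\varepsilon)+\Big(o(1)+O\Big(\frac{1}{aL^k}\Big)\Big)\|h\|+\frac La\osc_X h.
\end{equation}
Since $aL^k\to\infty$, the lemma follows by adding \eqref{tangential} and \eqref{normal} and dividing by $|\nu|$.
\end{proof}

\section{The inductive construction}

We now fix $k\in\{0,1,\dots,\infty\}$. We identify $\C$ with the line $\C\times\{0\}\subset\C^n$, which we call the axis. The two preceding sections combine into the following step.

\begin{proposition}\label{step}
Let $(f,\varphi)$ be admissible on $\C^n$, with $f$ nonconstant on the axis. Suppose that $f=1$ on $\Sigma$, a finite (possibly empty) union of algebraic hypersurfaces. Let $r\geq 3$, $\ell\in\N$, $\varepsilon\in(0,1)$, and let $E\subseteq K_r\setminus\{\varphi=0\}$ be compact. Then there are a pair $(F,\Phi)$, admissible on $\C^n$, and an irreducible algebraic hypersurface $\Gamma$ such that:
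\begin{enumerate}
\item $F=1$ on $\Sigma\cup\Gamma$.
\item The norms of $\Phi-\varphi$ in $C^{\min\{k,\ell\}}(K_r)$ and in $C^\ell(E)$ are less than $\varepsilon$, and $\Phi$ is strictly psh near $E$.
\item $\dist(x,\Gamma)<\varepsilon$ for every $x\in K_r\cap\{\varphi=0\}$.
\item If $k<\infty$ and $h\in C^{k+1}(\Delta_3)$ is constant on $\Gamma\cap\Delta_3$, then
$$
|\nabla h|\leq\varepsilon\|h\|+3\omega_h(\varepsilon) \ \textrm{ on } \Delta_2\cap\{\varphi=0\}.
$$
\end{enumerate}
\end{proposition}
\begin{proof}
If $k<\infty$, let $(f_L,\varphi_L)$ be as in Lemma \ref{rough}, with $K=K_{r+1}$. If $k=\infty$, put $(f_L,\varphi_L)=(f^L,\varphi)$. In both cases $f_L=1$ wherever $f^L=1$. For large $L$ the pair is admissible on $K_{r+1}$, the two norms of $\varphi_L-\varphi$ mentioned in (ii) are less than $\varepsilon/2$, and $\varphi_L$ has no zeros on $E$.

Cover $K_r\cap\{\varphi=0\}$ by finitely many open balls of radius $\varepsilon/2$ centred on this set. As $f$ is an open map, the image of each ball contains an arc of the unit circle. So, for large $L$, each ball contains a point where $f^L=1$ and $f\neq 1$.

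If $k<\infty$ we make a further choice on the axis. There the set $\{|f|=1\}$ has no isolated points, while the zeros of $f-1$ and of $\partial f/\partial x_1$ are isolated. Hence we can find finitely many points $z_*$ in the interior of $\Delta_3$, with $|f(z_*)|=1$, $f(z_*)\neq 1$ and $\partial f/\partial x_1(z_*)\neq 0$, such that every point of $\Delta_2\cap\{\varphi=0\}$ is within $\varepsilon$ of one of them. For each $z_*$ we apply Lemma \ref{zigzag} on a disc $V$ on which $f\neq 1$, obtaining a set $X$ and a constant $C$.

Fix $L$ large enough for all of these purposes. Let $p$ be a square-free polynomial with zero set $\Sigma$, taking $p=1$ if $\Sigma=\emptyset$. Since $f_L=1$ on $\Sigma$, we have $f_L=1+pG$ for an entire function $G$. This function is not identically zero on the axis, because $f_L$ is nonconstant there. It vanishes wherever $f_L=1$ and $f\neq 1$. In particular it has a zero in each of our balls, and by \eqref{a} it vanishes on each of the sets $X$.

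As $n\geq 2$, the irreducible polynomials are dense among the polynomials of degree at most $d$, for every $d\geq 1$. So we may approximate $G$ on $K_{r+1}$, as closely as we wish, by an irreducible polynomial $Q$. Put $\Gamma=\{Q=0\}$. If the approximation is good enough, Hurwitz's theorem shows that $\Gamma$ meets each of the balls, which gives (iii). Applied on the axis, it also shows that each point of a set $X$ is as close as we wish to a point of $\Gamma\cap\Delta_3$. Thus we can arrange that $C\osc_X h\leq\frac{\varepsilon}{2}\|h\|$ for every $h$ which is constant on $\Gamma\cap\Delta_3$. Then $|\nabla h(z_*)|\leq\varepsilon\|h\|+2\omega_h(\varepsilon)$ at each $z_*$, and (iv) follows.

Finally, the polynomial $P=1+pQ$ is as close to $f_L$ on $K_{r+1}$ as we wish, and $\{P=1\}=\Sigma\cup\Gamma$. Proposition \ref{extension}, applied to $(f_L,\varphi_L)$ with the radii $r<r+1$ and the error $\varepsilon/2$, provides a pair $(F,\Phi)$ which satisfies (i) and (ii).
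\end{proof}

\medskip

\begin{center}
{\bf Proof of Theorem \ref{function}.}
\end{center}

We start with the pair
$$
f_1(x)=x_1, \qquad \varphi_1(x)=M_1(\log|x_1|,-2),
$$
which is admissible on $\C^n$, and we put $E_0=\emptyset$ and $\varepsilon_0=1/2$. Suppose that we have a pair $(f_m,\varphi_m)$, admissible on $\C^n$, with $f_m=1$ on $\Gamma_1\cup\dots\cup\Gamma_{m-1}$, and such that $\varphi_m$ is strictly psh and has no zeros near a compact set $E_{m-1}\subseteq K_{m+1}$. Set $Z_m=\{\varphi_m=0\}$ and
$$
E_m=E_{m-1}\cup\{x\in K_{m+2} \, : \, \dist(x,Z_m)\geq 1/m\}.
$$
Choose $\varepsilon_m\in(0,\varepsilon_{m-1}/2]$ so small that $|\varphi_m|>2\varepsilon_m$ on $E_m$, and that the Levi form of $\varphi_m$ at any point of $E_{m-1}$ remains positive definite when the second derivative is changed by at most $2\varepsilon_m$. Apply Proposition \ref{step} with
$$
\Sigma=\Gamma_1\cup\dots\cup\Gamma_{m-1}, \qquad r=\ell=m+2, \qquad E=E_m, \qquad \varepsilon=\varepsilon_m,
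$$
and call the resulting pair and hypersurface $(f_{m+1},\varphi_{m+1})$ and $\Gamma_m$.

Note that $\sum_{j\geq m}\varepsilon_j\leq 2\varepsilon_m\leq 1/2$. Since $\varphi_1(0)=-2$, and $\varphi_1=\log 2>1/2$ where $|x_1|=2$, each $\varphi_m$ takes both signs on the axis. So $f_m$ is nonconstant there, as Proposition \ref{step} requires.

The functions $\varphi_m$ converge in $C^k$ on compact sets to a psh function $\varphi\in C^k(\C^n)$, and
\begin{equation}\label{signs}
\varphi(0)<0, \qquad \varphi>0 \ \textrm{ on } K_3\cap\{|x_1|=2\}.
\end{equation}
Let $Z=\{\varphi=0\}$, and let $B\subset K_1$ be an open ball about the origin on which $\varphi<0$.

\begin{claim}
Properties {\em (i)} and {\em (ii)} hold.
\end{claim}
\begin{proof}
If $\varphi(x)\neq 0$, there is a ball about $x$ which misses $Z_m$ for all large $m$. A smaller ball is therefore contained in some $E_m$, and hence in all the later ones. On that ball $\varphi_j\to\varphi$ with all derivatives, and the second derivatives of $\varphi$ and $\varphi_{m+1}$ differ by at most $2\varepsilon_{m+1}$. So $\varphi$ is smooth and strictly psh there.

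For $j>m$ we have $f_j=1$, and hence $\varphi_j=0$, on $\Gamma_m$. Thus $\Gamma_m\subseteq Z$. By the choice of $\varepsilon_m$, the function $\varphi$ has no zeros on $E_m$. So, if $x\in Z$ and $m$ is large, there is a point of $Z_m\cap K_{m+2}$ within $1/m$ of $x$. Proposition \ref{step}(iii) then gives $\dist(x,\Gamma_m)<1/m+\varepsilon_m$.
\end{proof}

\begin{claim}
Property {\em (iii)} holds.
\end{claim}
\begin{proof}
Let $v$ be as in (iii). The regular part of $\Gamma_m$ is the complement of a proper analytic subset in a connected projective manifold. Being bounded above, the restriction of $v$ extends to a psh function on that manifold, so it is constant. By continuity $v$ is constant on $\Gamma_m$. By (ii) these constants converge to $v(x)$ for every $x\in Z$. Hence $v$ is constant on $Z$, and we may assume that $v=0$ there.

Let $(z,y)\in B$, where $y\in\C^{n-1}$. By \eqref{signs}, the open plane set
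$$
\{\zeta \, : \, |\zeta|<2,\ \varphi(\zeta,y)<0\}
$$
is relatively compact in $\{|\zeta|<2\}$. So $\varphi(\cdot,y)$, and therefore $v(\cdot,y)$, vanishes on its boundary. The maximum principle gives $v(z,y)\leq 0$.
\end{proof}

It remains to prove (iv). Assume that $k<\infty$, that $v$ is of class $C^{k+1}$, and again that $v=0$ on $Z$. Let $U$ be the component of $\C\cap\{\varphi<0\}$ which contains the origin. Its closure lies in the interior of $\Delta_2$, and $\partial U\subseteq Z$. Multiplying the restriction of $v$ to the axis by a cutoff function, we get $h\in C^{k+1}(\Delta_3)$ which agrees with $v$ near $\Delta_3\cap\{\varphi\leq 0\}$. In particular $h=0$ on $\Gamma_m\cap\Delta_3$ for every $m$.

Let $z\in\partial U$. In every disc about $z$ the subharmonic function $\varphi|_{\C}$ takes negative values. Since $\varphi(z)=0$, the maximum principle shows that it takes positive values there as well. The same is then true of $\varphi_m$ for large $m$, so there are points $z_m\in Z_m\cap\Delta_2$ with $z_m\to z$. By Proposition \ref{step}(iv),
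$$
|\nabla h(z)|=\lim_{m\to\infty}|\nabla h(z_m)|\leq\lim_{m\to\infty}\big(\varepsilon_m\|h\|+3\omega_h(\varepsilon_m)\big)=0.
$$

Suppose that $v(0)<0$. Then $h<0$ on $U$ by the maximum principle. Let $z$ be a point of $\partial U$ nearest to the origin. Comparing boundary values on the annulus $|z|/2\leq|\zeta|\leq|z|$, we find $\alpha>0$ such that $h(\zeta)\leq\alpha\log|\zeta/z|$ there. Hence the radial derivative of $h$ at $z$ is positive, which contradicts $\nabla h(z)=0$. We conclude that $v(0)=0$. Since $v\leq 0$ on $B$, the maximum principle shows that $v=0$ on $B$. \hfill $\Box$

\section{Proofs of Theorems \ref{each k}, \ref{all k} and \ref{disconnected}, and of Corollary \ref{no Richberg}}

We first observe that, for $\varphi$ as in Theorem \ref{function}, the set $\{\varphi\leq 0\}$ is connected. Indeed, if $Z$ were the union of two disjoint nonempty relatively open sets, then by (ii) the connected set $\Gamma_m$ would meet both of them for large $m$. So $Z$ is connected, and every component of $\{\varphi<0\}$ has a boundary point in $Z$.

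\medskip

\begin{center}
{\em Proofs of Theorems \ref{each k} and \ref{disconnected}.}
\end{center}

\noindent Let $k\in\{0,1,\dots,\infty\}$, and let $\varphi$, $Z$ and $B$ be given by Theorem \ref{function}. By Sard's theorem, the smooth function $\varphi|_{\{\varphi>0\}}$ has a regular value $t>0$. Let $\Omega$ be the component of $\{\varphi<t\}$ which contains $\{\varphi\leq 0\}$. Then $\Omega\neq\C^n$, because a nonconstant psh function on $\C^n$ is not bounded above. By (i), the boundary of $\Omega$ is smooth and strictly pseudoconvex.

The function $\varphi$ is bounded above on $\Omega$, so $\core^k(\Omega)\subseteq Z$. On the other hand, every continuous psh function on $\Omega$ which is bounded above is constant on each $\Gamma_m$, so it is not strictly psh near any point of $\Gamma_m$. As the union of the $\Gamma_m$ is dense in $Z$, we get $Z\subseteq\core^0(\Omega)$. Therefore
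$$
\core^j(\Omega)=Z \quad \textrm{for } 0\leq j\leq k.
$$
If $k<\infty$, then (iv) gives $B\subseteq\core^{k+1}(\Omega)\setminus Z$, and Theorem \ref{each k} follows. If $k=\infty$, then $\Omega\setminus\core^\infty(\Omega)$ is the union of the disjoint nonempty open sets $\{\varphi<0\}$ and $\Omega\cap\{\varphi>0\}$. This proves Theorem \ref{disconnected}. \hfill $\Box$

\begin{remark}
{\em In the domain of Theorem \ref{disconnected} all the cores are equal to $Z$, and they contain the boundary of the plane domain $U$ but no point of $U$. Thus the core has compact subsets whose polynomial hulls leave it, and it is not the zero set of any nonnegative psh function on $\Omega$. The latter property gives a negative answer to Problem 3 in \cite[Section 6]{PS} among strictly pseudoconvex domains. For general pseudoconvex domains a negative answer can already be read off from the example in \cite[Section 3]{Harz}.}
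\end{remark}

\medskip

\begin{center}
{\em Proof of Corollary \ref{no Richberg}.}
\end{center}

\noindent Let $\varphi$ be as in Theorem \ref{function}. If $v\in C^{k+1}(\C^n)$ is psh and $v-\varphi$ is bounded, then $v$ is bounded above on $\{\varphi<1\}$, so it is constant on $B$. Hence $\sup|v-\varphi|\geq\frac12\osc_B\varphi$. This number is positive, because $\varphi$ is strictly psh on $B$. \hfill $\Box$

\medskip

\begin{center}
{\em Proof of Theorem \ref{all k}.}
\end{center}

\noindent Write the points of $\C^n$ as $(x,y)\in\C^{n-1}\times\C$. For each integer $k\geq 0$, let $\varphi^{(k)}$ be the function on $\C^{n-1}$ given by Theorem \ref{function}. We will place the $k$-th example in the hyperplane $\{y=k\}$.

Take a smooth convex function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$. The functions $\chi(\varphi^{(k)}-1/j)$, $j\geq 1$, are smooth and psh. Adding them with sufficiently small positive weights, we obtain a smooth psh function $\vartheta_k\geq 0$ which vanishes on $\{\varphi^{(k)}\leq 0\}$ and is strictly psh off this set. Since $\chi$ grows at least linearly, after multiplying $\vartheta_k$ by a constant we may assume that $\vartheta_k\geq\varphi^{(k)}-2$.

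Let $S(y)=\sin(\pi y)/(\pi y)$, and define
$$
\varrho(x,y)=\frac14|\sin\pi y|^2e^{|x|^2+(\operatorname{Im}y)^2}+\sum_{k=0}^\infty\alpha_k\,e^{\vartheta_k(x)}|S(y-k)|^2,
$$
where the $\alpha_k>0$ are so small that $\sum_k\alpha_k<1/4$ and the series converges with all its derivatives on compact sets. Each term has a psh logarithm, so $\varrho$ is smooth and psh. We have $\varrho<1/2$ on the connected set
$$
(\{0\}\times\R)\cup\bigcup_{k\geq 0}\big(\{\varphi^{(k)}\leq 0\}\times\{k\}\big).
$$
Choose a regular value $t\in(1/2,1)$ of $\varrho$, and let $\Omega$ be the component of $\{\varrho<t\}$ which contains this set.

Let us see that $\varrho$ is strictly psh at each $(x,y)\in\partial\Omega$. If $y\notin\mathbb{Z}$, the first term of $\varrho$ is the exponential of a strictly psh function near this point. If $y\in\mathbb{Z}$, the equality $\varrho(x,y)=t$ forces $y=k\geq 0$ and $\vartheta_k(x)>0$. At such a point the Levi form of the first term is a positive multiple of $|dy|^2$, and that of the $k$-th term of the series is positive on the nonzero vectors with $dy=0$. All the terms have nonnegative Levi forms, so the sum is positive definite. Thus $\Omega$ is strictly pseudoconvex with smooth boundary.

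Now fix $k$. The function
$$
v_k(x,y)=e^{\varphi^{(k)}(x)}|S(y-k)|^2+\varrho(x,y)
$$
is psh and of class $C^k$. It is bounded on $\Omega$, since $0\leq v_k\leq(e^2/\alpha_k+1)\varrho$. Near $(0,k)$ it is smooth, and it is strictly psh there by the argument just given. Hence $(0,k)\notin\core^k(\Omega)$. On the other hand, if $v\in C^{k+1}(\Omega)$ is psh and bounded above, then Theorem \ref{function}(iv) applies to $v(\cdot,k)$, which is therefore constant near the origin of $\C^{n-1}$. So $v$ is not strictly psh near $(0,k)$, and $(0,k)\in\core^{k+1}(\Omega)$. \hfill $\Box$

\end{document}
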